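\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The vector Riesz transform without an obstacle problem]{The dimension-free weak-type $(1,1)$ bound for the vector Riesz transform without an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ouyang, Spector, and Stockdale that the vector Riesz transform on $\mathbb{R}^n$ is of weak type $(1,1)$ with constant $2$. It consists of one application of the contraction principle, one pointwise inequality between smooth functions, and one integration by parts. It needs no obstacle problem, no compactness argument, and no exceptional set.
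\end{abstract}

\maketitle

\section{Introduction}

The vector Riesz transform $Rf=(R_1f,\ldots,R_nf)$ of $f\in C_c^\infty(\Rn)$ is
\[
Rf(x):=c_n\,\mathrm{p.v.}\int_{\Rn}\frac{y-x}{|y-x|^{n+1}}f(y)\,dy,
\qquad c_n:=\frac{\Gamma\left(\frac{n+1}{2}\right)}{\pi^{\frac{n+1}{2}}}.
\]
With the convention $\widehat f(\xi)=\int_{\Rn} f(x)e^{-ix\cdot\xi}\,dx$, it is the Fourier multiplier with symbol $i\xi/|\xi|$. Stein \cite[p.~203]{Stein86} asked whether the weak-type $(1,1)$ constants of the Riesz transforms stay bounded as $n\to\infty$. Ouyang, Spector, and Stockdale \cite{OSS} showed that they do, in the following strong form. We write $\|\cdot\|_p$ for the norm of $L^p(\Rn)$.

\begin{thm}[\cite{OSS}]\label{MainTheorem}
For every $n\ge1$ and every $f\in L^1(\Rn)$,
\[
\|Rf\|_{L^{1,\infty}(\Rn)}:=\sup_{\lambda>0}\lambda\,|\{x\in\Rn\colon |Rf(x)|>\lambda\}|\le 2\|f\|_1 .
\]
\end{thm}

This note gives a simpler proof of Theorem~\ref{MainTheorem}. Functions are real-valued, as in \cite{OSS}, until Section~\ref{sec:vector}, where we check that the same proof covers complex values.

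The best earlier bound, of order $\log n$ for each $R_j$, was Janakiraman's \cite{J2004}; see also \cite{SS}. The idea of \cite{OSS} is to solve an obstacle problem in order to write $f=\mu+(-\Delta)^{1/2}u$, where $|\mu|\le\lambda$, $\|\mu\|_1\le\|f\|_1$, and $u$ vanishes off a set of measure at most $\|f\|_1/\lambda$. Then $Rf=R\mu+\nabla u$, and $\nabla u=0$ almost everywhere off that set by a lemma of Stampacchia. Chen, Jiang, Li, and Li \cite{CJLL} obtained such a decomposition for sub-Markovian generators by penalization, and Ouhabaz \cite{Ouhabaz} gave a complex version. The shortest proof that we know is contained in the work of Ba\~nuelos, Hormozi, and Volberg \cite[Sections 2.3, 3.1, and 3.2]{BHV}, who follow Br\'ezis and Strauss \cite{BS} in solving the penalized equation by the contraction principle.

In both \cite{CJLL} and \cite{BHV}, the penalized equation is only the first step. One must then prove that the potentials converge strongly, extract a weak limit of the bounded parts, and recover the equation, the mass bound, and the contact condition in the limit. Only then does Stampacchia's lemma apply. We show that all of these steps can be omitted: for a well-chosen smooth nonlinearity, the estimate can be read off from the penalized equation itself.

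For $t>0$, let $R^t$ be the Fourier multiplier with symbol
\[
m_t(\xi):=\frac{it\xi}{e^{t^2+t|\xi|}-1}.
\]
Since $e^s-1\ge s$, and $e^s-1\sim s$ as $s\to0$, we have
\begin{equation}\label{eq:symbol}
|m_t(\xi)|\le1\qquad\text{and}\qquad \lim_{t\to0}m_t(\xi)=\frac{i\xi}{|\xi|}\quad(\xi\ne0).
\end{equation}
The following decomposition takes the place of the obstacle problem. As usual, $H^1(\Rn)$ is the space of $L^2$ functions whose gradient is in $L^2$.

\begin{thm}\label{thm:decomp}
Let $f\in C_c^\infty(\Rn)$ and $t>0$. There is a smooth $w\in H^1(\Rn)$ such that $g:=\tanh w$ satisfies
\[
R^tf=R^tg+t\nabla w\qquad\text{and}\qquad \|g\|_2^2\le\|g\|_1\le\|f\|_1 .
\]
\end{thm}

Theorem~\ref{thm:decomp} is a variant of known constructions. The splitting into the transform of a bounded function and a gradient comes from \cite{OSS}. The fixed-point scheme and the $L^1$ bound go back to \cite{BS}. We use the scheme in the form of \cite[Section 2.3]{BHV}, with the Poisson kernel in place of a resolvent and $\tanh$ in place of a truncation. The term $t^2$ in $m_t$ plays the role of the spectral shift in \cite{CJLL,BHV}.

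The new step is inequality \eqref{eq:key} below. Theorem~\ref{thm:decomp} does not say that $t\nabla w$ vanishes anywhere. But multiplication by the weight $1-g^2$ turns it into $t\nabla g$, which is negligible after an integration by parts, while the complementary weight $g^2$ has integral at most $\|f\|_1$.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Let $f\in C_c^\infty(\Rn)$ and $t>0$. Take $w$ and $g$ from Theorem~\ref{thm:decomp}, and put $F:=R^tf$. Expanding the square in $|R^tg|^2=|F-t\nabla w|^2$ gives
\[
|F|^2\le|R^tg|^2+2t\,F\cdot\nabla w .
\]
We have $0\le g^2\le1$ and $\nabla g=(1-g^2)\nabla w$. The minimum of two numbers is at most any weighted average of them, so
\begin{equation}\label{eq:key}
\min\{1,|F|^2\}\;\le\; g^2+(1-g^2)|F|^2\;\le\; g^2+|R^tg|^2+2t\,F\cdot\nabla g .
\end{equation}
By \eqref{eq:symbol} and Plancherel's theorem, $\|R^tg\|_2\le\|g\|_2$, the components of $F$ are in $H^1(\Rn)$, and $\|\dv F\|_2\le\|\nabla f\|_2$. Also $g\in H^1(\Rn)$, because $|\nabla g|\le|\nabla w|$. We may therefore integrate \eqref{eq:key}, the last term by parts, to obtain
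\begin{align*}
\int_{\Rn}\min\{1,|R^tf|^2\}\,dx
&\le 2\|g\|_2^2-2t\int_{\Rn}g\,\dv F\,dx\\
&\le 2\|f\|_1+2t\,\|f\|_1^{1/2}\|\nabla f\|_2 .
\end{align*}
The functions $w$ and $g$ no longer appear. Since $\widehat f$ is integrable, Fourier inversion, \eqref{eq:symbol}, and dominated convergence show that $R^tf\to Rf$ pointwise as $t\to0$. By Fatou's lemma,
\begin{equation}\label{eq:final}
\int_{\Rn}\min\{1,|Rf|^2\}\,dx\le2\|f\|_1 .
\end{equation}
Applied to $f/\lambda$, this gives $|\{|Rf|>\lambda\}|\le2\|f\|_1/\lambda$ for every $\lambda>0$.

For general $f\in L^1(\Rn)$, choose $f_k\in C_c^\infty(\Rn)$ with $f_k\to f$ in $L^1(\Rn)$. By the bound just proved, $Rf_k$ is Cauchy in measure, and its limit is $Rf$ (see Section~\ref{preliminaries}). Fatou's lemma along an almost everywhere convergent subsequence extends \eqref{eq:final}, and hence the theorem, to all of $L^1(\Rn)$.
\end{proof}

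It remains to prove Theorem~\ref{thm:decomp}. Section~\ref{preliminaries} lists the textbook facts that we use, and Section~\ref{decomposition} contains the proof. Section~\ref{sec:vector} is a supplement on complex and vector values.

\section{Preliminaries}\label{preliminaries}

On $L^1(\Rn)$, we understand $R$ as the extension from $C_c^\infty(\Rn)$ by continuity in measure, as constructed above. This agrees almost everywhere with the principal value integral. Indeed, that integral exists almost everywhere for $f\in L^1(\Rn)$ and is of weak type $(1,1)$ with some constant depending on $n$ \cite[Chapter II, Section 4]{Stein70}. We use this classical result only to identify the two definitions.

The Poisson kernel
\[
p_t(x):=\frac{c_n\,t}{(t^2+|x|^2)^{\frac{n+1}{2}}},\qquad t>0,
\]
satisfies $\|p_t\|_1=1$ and $\widehat{p_t}(\xi)=e^{-t|\xi|}$ \cite[Chapter III, Section 2]{Stein70}. It is bounded together with each of its derivatives, and $p_t,\nabla p_t\in L^2(\Rn)$. Hence, if $h\in L^1(\Rn)$, then $p_t*h$ is smooth, and Young's inequality gives $p_t*h\in H^1(\Rn)$ and $\|p_t*h\|_1\le\|h\|_1$.

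\section{The decomposition theorem}\label{decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The function $s\mapsto s-\tanh s$ vanishes at $0$ and has derivative $\tanh^2s\in[0,1]$. Consequently,
\[
v\longmapsto e^{-t^2}p_t*(f+v-\tanh v)
\]
maps $L^1(\Rn)$ to itself with Lipschitz constant at most $e^{-t^2}<1$. Let $w$ be its fixed point and $g:=\tanh w$, so that
\begin{equation}\label{eq:fixed}
w=e^{-t^2}p_t*(f+w-g).
\end{equation}
By Section~\ref{preliminaries}, $w$ is smooth and belongs to $H^1(\Rn)$.

Both $g$ and $w-g$ have the sign of $w$, so \eqref{eq:fixed} gives
\[
\|g\|_1+\|w-g\|_1=\|w\|_1\le\|f\|_1+\|w-g\|_1 .
\]
Cancelling the finite quantity $\|w-g\|_1$, much as in Garsia's proof of the maximal ergodic theorem \cite{Garsia}, we get $\|g\|_1\le\|f\|_1$. Since $|g|\le1$, we also have $\|g\|_2^2\le\|g\|_1$.

Finally, taking Fourier transforms in \eqref{eq:fixed} gives
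\[
\big(e^{t^2+t|\xi|}-1\big)\,\widehat w=\widehat f-\widehat g .
\]
Multiplying by $m_t$ yields $it\xi\,\widehat w=m_t\widehat f-m_t\widehat g$, that is, $t\nabla w=R^tf-R^tg$.
\end{proof}

\section{Complex and vector values}\label{sec:vector}

Theorem~\ref{MainTheorem} also holds for $f\colon\Rn\to\mathbb{R}^d$, with $|Rf|^2=\sum_j|R_jf|^2$, and in particular for complex-valued $f$. This is known \cite[Section 3]{BHV}, and the proof above gives it once $\tanh$ is replaced by the smooth map
\[
T(z):=\frac{\tanh|z|}{|z|}\,z\quad(z\in\mathbb{R}^d\setminus\{0\}),\qquad T(0):=0 .
\]
We have $DT(0)=I$. For $r=|z|>0$, the matrix $DT(z)$ is symmetric, with eigenvalue $1-\tanh^2r$ along $z$ and eigenvalue $r^{-1}\tanh r$ on $z^\perp$. The latter is the average of the decreasing function $1-\tanh^2$ over $[0,r]$. Therefore
\[
(1-|T(z)|^2)\,I\le DT(z)\le I .
\]
In particular, $z\mapsto z-T(z)$ is $1$-Lipschitz. Since also $|T(z)|+|z-T(z)|=|z|$, the proof of Theorem~\ref{thm:decomp} applies with $g:=T(w)$.

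Now put $A:=DT(w)$, so that $\partial_jg=A\,\partial_jw$. Let $F_j$ and $G_j=F_j-t\,\partial_jw$ be the $j^{\text{th}}$ components of $R^tf$ and $R^tg$. Expanding $AG_j\cdot G_j$ gives
\[
(1-|g|^2)|F_j|^2\le AF_j\cdot F_j\le AG_j\cdot G_j+2t\,F_j\cdot A\,\partial_jw\le|G_j|^2+2t\,F_j\cdot\partial_jg .
\]
Summing over $j$ yields \eqref{eq:key} with $|g|^2$ in place of $g^2$, and the rest of the proof is unchanged.

\section*{Artificial Intelligence Statement}

This note, including its proof, was produced by Claude, a large language model. It has not been checked by a human referee.

\end{document}
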